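\documentclass[aps,prd,amsmath,floats,floatfix,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fo}{f_{\rm out}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}

\begin{document}

\title{Extrapolation of gravitational waveforms to null infinity:
error bounds and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Error bounds and convergence proofs are given for the extrapolation of
gravitational waveforms by least-squares fits in $1/r$. The extraction radii
stay in a fixed interval $[r_a,r_b]$, and the $1/r$ series need not converge.
For outgoing waves of multipole $\ell$ on a Schwarzschild background of mass
$M$, the error of a fit of order $n\le\ell+2$ is bounded explicitly at all
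retarded times. At higher order it falls at least as fast as
$M(nr_a)^{-\ell-3}$, uniformly in time. For $\ell=2$ and $r_a=75M$ the quartic
bound is within 12 percent of the best possible, and it gives a relative error
below $1.3\times10^{-8}$ at frequency $M\omega=0.5$. For modes of a Kerr black
hole, quasinormal modes included, extrapolation converges if and only if no
incoming wave is present, and the exact rate is found. In Bondi gauge it
converges geometrically at every order of nonlinear perturbation theory, and
so recovers tails and memory. These results concern the error of the fit
itself. They do not bound the gauge error or noise of a simulation.
\end{abstract}

\maketitle

\section{Introduction}

Since the first evolutions of merging black
holes~\cite{Pretorius,Campanelli,Baker}, numerical relativity has become the
main source of merger waveforms. Spectral methods reduced the discretization
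error of these waveforms to about $0.01$ radians in phase, first without
spin~\cite{Scheel2009} and then, in the work of Chu, Pfeiffer and
Scheel~\cite{Chu}, for spins anti-aligned with the orbital angular momentum.
Thousands of simulations are now available~\cite{SXS2019,SXS2025}.

A simulation records the waves at finite radii, while a detector is in effect
at null infinity. The gap is commonly bridged by fitting the data at each
retarded time to a polynomial in $1/r$ and keeping the constant
term~\cite{BoyleMroue,SXS2019,Iozzo}. Reference~\cite{Chu} used cubic fits to
20 radii between $75M$ and $350M$. It estimated an extrapolation error of up
to $0.01$ radians by comparing fits of neighboring order, and it reported that
these differences stop decreasing during merger and ringdown. Taylor {\it et
al.}~\cite{Taylor} returned to the problem and noted that they knew of no
rigorous estimate of the fit error. We have found neither such an estimate nor
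a convergence proof in the later literature. The usual motivation, a
convergent or asymptotic series in $1/r$~\cite{BoyleMroue}, does not supply
one. The series generally diverges, and an asymptotic series says nothing
about raising the order at fixed radii.

There are other routes to null infinity. One can invert the first few terms of
the linear expansion~\cite{Nakano}, convolve with the exact linear kernel of a
Schwarzschild background~\cite{Benedict,Bishoyi}, or evolve the exterior on
null or hyperboloidal slices~\cite{Bishop,Moxon,DaRe,Zenginoglu}. The last
option is the most complete, and it captures effects that extrapolated
waveforms miss in practice. Nevertheless, polynomial fits underlie many of the
catalog waveforms on which current models are trained~\cite{DaRe}.

This paper improves the extrapolation result of Ref.~\cite{Chu}, replacing an
empirical estimate of the fit error by proved bounds and settling when the
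procedure converges. Theorems~\ref{th:low} and~\ref{th:high} bound the error
for linear waves of arbitrary time dependence. Theorem~\ref{th:kerr} gives a
necessary and sufficient condition for convergence on Kerr, with the exact
rate. Theorem~\ref{th:nonlinear} proves convergence at all nonlinear orders.
We report no new simulation, and we do not revise the waveform or the remnant
parameters of Ref.~\cite{Chu}.

Section~\ref{sec:fit} collects the properties of the fit that we need.
Section~\ref{sec:schw} treats waves on a Schwarzschild background,
Sec.~\ref{sec:kerr} treats Kerr modes, and Sec.~\ref{sec:nonlinear} treats
nonlinear effects. In Sec.~\ref{sec:discussion} we evaluate the bounds for the
radii of Ref.~\cite{Chu} and describe what remains open.

\section{The extrapolation procedure}
\label{sec:fit}

\subsection{Error formulas}

Let $F$ be a complex function of radius at a fixed retarded time, and put
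$x=1/r$. Choose at least $n+1$ distinct radii $r_j$ in $[r_a,r_b]$ and positive
weights $w_j$. We write $P_nF$ for the value at $x=0$ of the weighted
least-squares polynomial of degree $n$ in $x$. This is the fit of real and
imaginary parts used in Refs.~\cite{SXS2019,Iozzo}. Separate fits of amplitude
and phase, as in Ref.~\cite{Chu}, are considered at the end of
Sec.~\ref{sec:kerr}. The three formulas below are
classical~\cite{BenTal,Davis}.

First, apply Cramer's rule to the normal equations and expand both
determinants by the Cauchy--Binet formula. The result is
\begin{equation}
\label{eq:jacobi}
P_nF=\sum_J p_J\,P_n^JF,\qquad p_J\propto V_J^2\prod_{j\in J}w_j .
\end{equation}
Here $J$ runs over sets of $n+1$ radii, $V_J$ is the Vandermonde determinant
of the $1/r_j$, $P_n^J$ is interpolation through $J$, and $\sum p_J=1$. Any
error bound that holds for all interpolations therefore holds for all
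least-squares fits.

Second, write $F_j=\partial_x^jF/j!$. The Hermite--Genocchi formula and
Eq.~(\ref{eq:jacobi}) give
\begin{equation}
\label{eq:genocchi}
F(\infty)-P_nF=(-1)^{n+1}\,\Pi_n\,\langle F_{n+1}\rangle .
\end{equation}
The brackets denote an average with respect to a probability measure on
$0\le x\le1/r_a$, and
\begin{equation}
\Pi_n=\sum_Jp_J\prod_{j\in J}\frac1{r_j}
=\left|P_n[r^{-n-1}]\right|\le r_a^{-n-1}.
\end{equation}

Third, let $z$ denote a complex radius. Lagrange's formula for interpolation
through $r_0,\dots,r_n$ reads
\begin{equation}
\label{eq:residue}
P_nF=\sum_j\operatorname*{Res}_{z=r_j}\frac{F(z)W(z)}{z},\quad
W(z)=\prod_{j=0}^n\frac{z}{z-r_j}.
\end{equation}
Suppose that $F$ is holomorphic on and outside a contour $\Gamma$, infinity
included, and that the $r_j$ lie outside $\Gamma$. Then
\begin{equation}
\label{eq:hermite}
F(\infty)-P_nF=\frac1{2\pi i}\oint_\Gamma F(z)W(z)\frac{dz}{z}.
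\end{equation}
The size of $W$ is governed by
\begin{equation}
\label{eq:modulus}
\left|1-\frac{r_j}{z}\right|^2=1+\frac{r_j(r_j-2\re z)}{|z|^2},
\end{equation}
so each factor of $W$ has modulus less than one when $\re z<r_a/2$.

\subsection{A convergence criterion}

Convergence depends on the behavior of $F$ in a half-plane of complex radii.
The following lemma is a form of the standard theory of Newton series.

\begin{lemma}
\label{lem:half}
Let $r_0,r_1,\dots$ be distinct radii in $[r_a,r_b]$, and let $P_n$
interpolate through the first $n+1$ of them. Let $F$ be holomorphic for
$\re z\ge c$, where $0<c<r_a/2$.
(i) If $F-F(\infty)=O(1/|z|)$ in this half-plane, then $P_nF\to F(\infty)$.
(ii) If the sequence $P_nF$ is bounded, then $F=O(|z|^2)$ in some right
half-plane.
\end{lemma}

For (i), apply Eq.~(\ref{eq:residue}) to $F-F(\infty)$ and write the sum of
residues as an integral along $\re z=c$. On this line $|W|\le1$ and $W\to0$
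pointwise, so dominated convergence applies.

For (ii), note that the interpolating polynomials are the partial sums of
\begin{equation}
P_0F+\sum_{n\ge1}(P_nF-P_{n-1}F)\prod_{j<n}\left(1-\frac{r_j}{z}\right).
\end{equation}
Let $\bar r=\limsup r_j$. For large $j$ we have $r_j\le1.1\bar r$. When
$\re z\ge0.6\bar r$, the right side of Eq.~(\ref{eq:modulus}) is then at most
$1-0.1r_a\bar r/|z|^2$. The coefficients are bounded, so the series converges
in this half-plane to a holomorphic function that is $O(|z|^2)$. That function
equals $F$ at radii accumulating at $\bar r$, and hence equals $F$ throughout.

\section{Waves on a Schwarzschild background}
\label{sec:schw}

\subsection{Overview}

Take $M>0$, and let $u$ be the retarded time and $r$ the areal radius. Let
$F(u,x)$ be the $(\ell,m)$ component of $r\Psi_4$, with $\ell\ge2$, in the
Kinnersley tetrad. (Data in the symmetric tetrad of the static observers take
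this form, up to a constant, after multiplication by $1-2M/r$.) The Teukolsky
equation~\cite{Teukolsky,BardeenPress} is
\begin{equation}
\label{eq:teuk}
2\partial_u\partial_xF+N\partial_x^2F-N'\partial_xF-(\lambda+6Mx)F=0,
\end{equation}
where $N=x^2(1-2Mx)$ and $\lambda=(\ell-1)(\ell+2)$.

We call a solution {\em outgoing} if it is smooth for all $u$ and for
$0\le x\le1/r_a$, and each $F_j$ is bounded in the past of any retarded time.
Examples are smooth solutions that vanish, or are stationary, before some
time, and outgoing waves of fixed real frequency. The source inside $r_a$ is
arbitrary.

Differentiating Eq.~(\ref{eq:teuk}) $j$ times gives, with $F_{-1}=0$,
\begin{multline}
\label{eq:commuted}
(j+1)\left[2\partial_u+N\partial_x+(j-1)N'\right]F_{j+1}\\
=\left[\lambda_j+6M(j^2-3j+1)x\right]F_j\\
+2M(j-2)(j-4)F_{j-1},
\end{multline}
where $\lambda_j=(\ell-1+j)(\ell+2-j)$. The coefficients $a_j(u)=F_j(u,0)$ of
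the $1/r$ series therefore obey
\begin{equation}
\label{eq:recursion}
2(j+1)\dot a_{j+1}=\lambda_ja_j+2M(j-2)(j-4)a_{j-1}.
\end{equation}
The waveform at infinity is $a_0$. The coefficient $\lambda_j$ vanishes at
\begin{equation}
k\equiv\ell+2 .
\end{equation}
This is the cancellation behind the Newman--Penrose constants~\cite{NP}, and
its use to estimate fields of fixed $\ell$ is familiar from work on their
asymptotics (see e.g.~\cite{Kehrberger}). Here we use it to bound the
derivative that appears in Eq.~(\ref{eq:genocchi}).

Define $b_{-1}=0$ and, for $0\le j<k$,
\begin{equation}
\lambda_jb_j=2(j+1)a_{j+1}-2M(j-2)(j-4)b_{j-1}.
\end{equation}
By Eq.~(\ref{eq:recursion}), $\dot b_j=a_j$. Let $\|\cdot\|$ be the supremum of
the modulus over retarded times up to $u$, and set
\begin{equation}
\label{eq:B}
B(u)=(\ell-1)\|a_k\|+\frac{2\ell(\ell-2)}{\ell+3}\|b_{k-1}\| .
\end{equation}
In essence $B$ is the largest $\ell$-pole moment that the source has had. For
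$\ell=2$ it is simply $\|a_4\|$, and Eq.~(\ref{eq:recursion}) relates $a_4$ to
the waveform by
\begin{equation}
\label{eq:a4}
\partial_u^4a_4=\frac32\left(a_0-\frac{M^2}{4}\ddot a_0\right).
\end{equation}

\subsection{Error bounds at low order}

Let $T=\sum_{j=0}^ka_jr^{-j}$. The fit of $T$ is a finite algebraic
calculation, and the next theorem bounds everything else.

\begin{theorem}
\label{th:low}
Let $F$ be outgoing and $r_a>\ell(\ell+2)M$. For $0\le n\le\ell+2$, at every
retarded time,
\begin{equation}
\label{eq:low}
|P_nF-P_nT|\le\binom{\ell+3}{n+1}\frac{\Pi_n}{r_a^{\ell+2-n}}\,
\frac{MB(u)}{1-\ell(\ell+2)M/r_a}.
\end{equation}
\end{theorem}

At order $n=\ell+2$ we have $P_nT=a_0$, so Eq.~(\ref{eq:low}) bounds the whole
error. For the quadrupole, the cubic and quartic cases are
\begin{align}
\label{eq:cubic}
|a_0-P_3F-\Pi_3a_4(u)|&\le\frac{5M\,\Pi_3\|a_4\|}{r_a-8M},\\
\label{eq:quartic}
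|a_0-P_4F|&\le\frac{M\,\Pi_4\|a_4\|}{1-8M/r_a}.
\end{align}

To prove the theorem, put $\chi=F_{k+1}$. At $j=k$, Eq.~(\ref{eq:commuted})
becomes
\begin{equation}
\label{eq:transport}
\mathcal D\chi=Mc_1xF_k+Mc_2F_{k-1},
\end{equation}
with $\mathcal D=2\partial_u+N\partial_x+(k-1)N'$ and
\begin{equation}
c_1=\frac{6(k^2-3k+1)}{k+1},\quad c_2=\frac{2(k-2)(k-4)}{k+1}.
\end{equation}
Both constants are nonnegative, and
\begin{equation}
\label{eq:sum}
c_1+kc_2=2(k-1)(\ell-1).
\end{equation}

The ingoing ray through $(u,x)$, followed into the past, is
$(u-2\sigma,X(\sigma))$, where
\begin{equation}
\label{eq:flow}
\frac{dX}{d\sigma}=-N(X),\qquad X(0)=x .
\end{equation}
Along it the derivative of $N^{k-1}\psi$ is $-N^{k-1}\mathcal D\psi$, and
$N\to0$ as $\sigma\to\infty$. Hence any $\psi$ that is bounded in the past
satisfies $\psi=\GG\mathcal D\psi$, where
\begin{equation}
\label{eq:green}
(\GG\vartheta)(u,x)=\int_0^\infty\left[\frac{N(X)}{N(x)}\right]^{k-1}
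\vartheta(u-2\sigma,X)\,d\sigma .
\end{equation}
The kernel of $\GG$ is positive. The choice $\psi=1$ gives $\GG[(k-1)N']=1$.
Since $N'=2x(1-3Mx)$, it follows that
\begin{equation}
\label{eq:Gx}
\GG[x]\le\frac1{2(k-1)(1-3M/r_a)} .
\end{equation}
The choice $\psi=b_{k-1}$ gives
\begin{equation}
\label{eq:Ga}
\GG a_{k-1}=\tfrac12b_{k-1}-\tfrac12\GG[(k-1)N'b_{k-1}],
\end{equation}
and so $|\GG a_{k-1}|\le\|b_{k-1}\|$.

Let $I$ denote integration from $0$ to $x$ at fixed $u$. Then
$F_k=a_k+(k+1)I\chi$ and $F_{k-1}=a_{k-1}+kxa_k+k(k+1)I^2\chi$.
Equation~(\ref{eq:transport}) now takes the closed form
\begin{align}
\label{eq:volterra}
\chi&=\chi_0+\mathcal T\chi,\\
\chi_0&=Mc_2\,\GG a_{k-1}+M(c_1+kc_2)\,\GG[xa_k],\nonumber\\
\mathcal T\chi&=M(k+1)\,\GG\left[c_1xI\chi+kc_2I^2\chi\right].\nonumber
\end{align}
Let $m_*$ be the supremum of $|\chi|$ over the past and over $r\ge r_a$. It is
finite because $F$ is outgoing. Both $|xI\chi|$ and $|I^2\chi|$ are at most
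$xm_*/r_a$, so Eqs.~(\ref{eq:sum}), (\ref{eq:Gx}) and (\ref{eq:Ga}) yield
\begin{multline}
m_*\le Mc_2\|b_{k-1}\|\\
+\frac{(\ell-1)M}{1-3M/r_a}\left[\|a_k\|+\frac{(\ell+3)m_*}{r_a}\right].
\end{multline}
The constant $c_2$ is the coefficient of $\|b_{k-1}\|$ in Eq.~(\ref{eq:B}), and
$3+(\ell-1)(\ell+3)=\ell(\ell+2)$. Therefore
\begin{equation}
m_*\le\frac{MB(u)}{1-\ell(\ell+2)M/r_a}.
\end{equation}
By Taylor's theorem, $|(F-T)_{n+1}|\le\binom{k+1}{n+1}x^{k-n}m_*$. Applying
Eq.~(\ref{eq:genocchi}) to $F-T$ completes the proof.

The quartic bound is nearly attained. For $\ell=2$, Eq.~(\ref{eq:recursion})
has the static solution with $a_j=0$ for $j<4$, $a_4=1$, and
$a_j=2M(j-2)a_{j-1}/(j+1)$ for $j\ge5$. Its series converges for $r>2M$ and
has positive terms, so $F_5\ge a_5=M$. By Eq.~(\ref{eq:genocchi}) the error of
every quartic fit is at least $M\Pi_4$. Thus Eq.~(\ref{eq:quartic}) cannot be
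improved by more than the factor $1-8M/r_a$.

\subsection{Convergence with extrapolation order}

\begin{theorem}
\label{th:high}
Let $F$ be outgoing and $r_a\ge16M$. There is a constant $C_\ell$, depending
only on $\ell$, such that for all $n\ge\ell+2$ and all $u$,
\begin{equation}
\label{eq:high}
|a_0(u)-P_nF|\le C_\ell\,\frac{MB(u)}{(nr_a)^{\ell+3}} .
\end{equation}
\end{theorem}

If the multipole moments stay bounded, the convergence is uniform over the
whole history of the source. No bound on high time derivatives of the waveform
enters.

The proof continues Eq.~(\ref{eq:volterra}) to complex radii while keeping $u$
real. Below, $c$ and $C$ are positive constants that depend only on $\ell$. Let
\begin{equation}
\Sigma=\{z:\ \re z+|\im z|\ge r_a/4\},
\end{equation}
on which $|z|\ge r_a/(4\sqrt2)\ge2\sqrt2M$. In terms of $z=1/x$ and
$\zeta=1/X$, Eq.~(\ref{eq:flow}) reads $d\zeta/d\sigma=1-2M/\zeta$, or
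\begin{equation}
\label{eq:complexflow}
\frac{d\re\zeta}{d\sigma}=1-\frac{2M\re\zeta}{|\zeta|^2},\qquad
\frac{d\im\zeta}{d\sigma}=\frac{2M\im\zeta}{|\zeta|^2}.
\end{equation}
In $\Sigma$ the real part grows at a rate of at least $1-1/\sqrt2$, and
$|\im\zeta|$ does not decrease. So the flow preserves $\Sigma$, and
$|\zeta|\ge c\sigma$. Also $|\zeta|\ge|z|/\sqrt2$, because either $\re z\ge0$
or $|\im z|\ge|z|/\sqrt2$. Finally, $|N(X)|$ is comparable to $|\zeta|^{-2}$.

These estimates show that $\GG$ is defined on $\Sigma$, and that
\begin{multline}
\int_0^\infty\left|\frac{N(X)}{N(x)}\right|^{k-1}|X|\,d\sigma\\
\le C|z|^{2k-2}\int_0^\infty\frac{d\sigma}{(|z|+\sigma)^{2k-1}}\le C .
\end{multline}
With Eq.~(\ref{eq:Ga}) this gives $|\chi_0|\le CMB$ on $\Sigma$.

Take the integrals $I$ along the same flow lines. The length of the line from
$x$ to $0$ is $L(x)=\int_0^\infty|N(X)|d\sigma\le C|x|$, and $L$ decreases
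along the flow. If $|\psi|\le L^j$, then $|xI\psi|$ and $|I^2\psi|$ are at most
$C|x|L^{j+1}/(j+1)$, so $|\mathcal T\psi|\le CML^{j+1}/(j+1)$. By induction,
\begin{equation}
|\mathcal T^j\psi|\le\frac{(CML)^j}{j!}\sup|\psi| .
\end{equation}
Since $ML\le C$, the series $\sum_j\mathcal T^j\chi_0$ converges uniformly on
$\Sigma$. Its sum is continuous, holomorphic in the interior, and bounded by
$CMB$. For real $r\ge r_a$ it equals $\chi$, because $\chi$ is bounded and so
$\mathcal T^j\chi\to0$. Consequently $F-T=(k+1)!\,I^{k+1}\chi$ extends to
$\Sigma$, with
\begin{equation}
|F-T|\le CMB\,|z|^{-k-1}.
\end{equation}

For $n\ge k$ we have $P_nT=a_0$. By Eq.~(\ref{eq:jacobi}) it suffices to treat
interpolation, and Eq.~(\ref{eq:residue}) expresses $P_n(F-T)$ as an integral
over $\partial\Sigma$. There $z=r_a/4-t\pm it$ with $t\ge0$, so
$r_j-2\re z\ge r_a/2+2t\ge|z|$. Equation~(\ref{eq:modulus}) gives
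$|1-r_j/z|^2\ge1+r_a/|z|$. As $r_a/|z|\le4\sqrt2$, it follows that
$|W|\le\exp(-cnr_a/|z|)$. Hence
\begin{equation}
|P_n(F-T)|\le CMB\int_{\partial\Sigma}
\frac{e^{-cnr_a/|z|}}{|z|^{k+2}}|dz|\le\frac{CMB}{(nr_a)^{k+1}},
\end{equation}
which is Eq.~(\ref{eq:high}).

\section{Kerr modes and ringdown}
\label{sec:kerr}

\subsection{Radial equation}

In outgoing Kerr coordinates, a mode of complex frequency $\omega$ has the form
\begin{equation}
r\Psi_4=\frac{f(r)\,S(\theta)\,e^{im\phi-i\omega u}}{(1-ia\cos\theta/r)^4},
\end{equation}
where $S$ is a spheroidal harmonic. With $\Delta=r^2-2Mr+a^2$,
$K=(r^2+a^2)\omega-am$ and separation constant $\lambda$, the radial Teukolsky
equation~\cite{Teukolsky} becomes
\begin{multline}
\label{eq:radial}
\Delta f''+\left(2iK+4r-10M+\frac{6a^2}{r}\right)f'\\
=\left[\lambda+\frac{6M-6i(a^2\omega-am)}{r}-\frac{6a^2}{r^2}\right]f .
\end{multline}
Projection onto a spin-weighted spherical harmonic gives data $F=Gf$, where $G$
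is holomorphic for $|z|>|a|$, infinity included. A boost of the tetrad by
$1-2M/r$, or the use of the Schwarzschild tortoise coordinate to define $u$,
multiplies $G$ by a function holomorphic for $|z|>2M$, infinity included. We
therefore allow any $G$ that is holomorphic for $|z|\ge R$, with $G(\infty)=1$,
where $R$ exceeds the horizon radius.

Put $s=-i\omega$ and assume that $s\notin(-\infty,0]$, so that
$\alpha=\arg s$ lies in $(-\pi,\pi)$. This covers all nonzero real frequencies
and all quasinormal frequencies off the negative imaginary axis.
Equation~(\ref{eq:radial}) has the form
\begin{equation}
f''+\left[-2s+\frac{4-4Ms}{z}+O(z^{-2})\right]f'+O(z^{-2})f=0 .
\end{equation}
By the standard theorem on irregular singular points
(Ref.~\cite{Olver}, Chap.~7), it has solutions
\begin{align}
\fo&=1+O(1/z),&&|\arg(sz)|<\tfrac{3\pi}2,\\
\fin&=z^\mu e^{2sz}[1+O(1/z)],&&|\arg(sz)-\pi|<\tfrac{3\pi}2,
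\end{align}
with $\mu=4Ms-4$. The estimates are uniform on closed subsectors, and
$\arg z=0$ for physical radii. The solution $\fo$ is the purely outgoing wave.

The difference $\fo(z)-\fo(ze^{-2\pi i})$ is a solution that tends to zero
along $\arg(sz)=\pi$. Hence
\begin{equation}
\label{eq:stokes}
\fo(z)-\fo(ze^{-2\pi i})=\kappa\fin(z)
\end{equation}
for a Stokes constant $\kappa$. It vanishes exactly when $\fo$ is single valued
near infinity, that is, when the $1/r$ series converges.

Divergence does occur. For $a=0$ and $\ell=2$, Eq.~(\ref{eq:recursion}) with
$a_0=1$ and $\partial_u\to s$ gives $a_4=3(4-M^2s^2)/(8s^4)$, $a_5=0$ and
$a_6=Ma_4/(2s)$. If $s>0$ and $Ms\ne2$, the later coefficients alternate in
sign and satisfy $|a_{j+1}|\ge(j-4)|a_j|/(2s)$. Since $\kappa$ is holomorphic
in $s$, it vanishes in this case only at isolated frequencies.

\subsection{Convergence and its rate}

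\begin{theorem}
\label{th:kerr}
Let $r_0,r_1,\dots$ be distinct radii in $[r_a,r_b]$ with $r_a>2R$. Let $P_n$
interpolate through the first $n+1$ of them, and let $F=Gf$, where $f$ solves
Eq.~(\ref{eq:radial}).
(i) If $f$ is not a multiple of $\fo$, the sequence $P_nF$ is unbounded.
(ii) If $f=\fo$, then as $n\to\infty$,
\begin{multline}
\label{eq:rate}
1-P_nF=\frac{\kappa z_0^\mu}{i\sqrt{2\pi\Xi}}\,
e^{-\Xi+sS_2/S_1}[1+o(1)]\\
+O\!\left[\left(\frac{R}{r_a-R}\right)^n\right],
\end{multline}
uniformly in the choice of radii. Here $S_p=\sum_{j=0}^nr_j^p$,
$\Xi=2\sqrt{2sS_1}$ and $z_0=e^{i\pi}\sqrt{S_1/(2s)}$.
\end{theorem}

Since $\re\Xi>0$, the extrapolation of an outgoing mode always converges. By
Eq.~(\ref{eq:jacobi}), so does any sequence of least-squares fits. For real
$\omega$ and $\kappa\ne0$, the interpolation error is of exact order
\begin{equation}
S_1^{-9/4}\exp\left(-2\sqrt{|\omega|S_1}\right).
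\end{equation}
The rate is thus set by the sum of the extraction radii.

The closest precedent known to us is Leaver's analysis of a Taylor series about
the horizon~\cite{Leaver,Ansorg}. Its coefficients behave as
$\exp(\pm\mathrm{const}\sqrt n)$, and it converges at infinity when the wave is
outgoing. This corresponds to the limit in which all radii coincide. Related
rates are known for Chebyshev series of Stieltjes functions~\cite{Boyd}.

For (i), consider the ray $\arg z=-\alpha/2$, which eventually lies in every
right half-plane. On it $\arg(sz)=\alpha/2$, so $\fo$ is bounded and $\fin$
grows exponentially. If $f$ contains any multiple of $\fin$, then $F$ is not
$O(|z|^2)$, and Lemma~\ref{lem:half}(ii) shows that $P_nF$ is unbounded.

For (ii), let $\theta_0=\pi-\alpha/2$ and apply Eq.~(\ref{eq:residue}) in the
slit region $|z|>R$, $\theta_0-2\pi<\arg z<\theta_0$. This region contains the
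$r_j$, and $F\to1$ uniformly in it. The circle at infinity contributes $1$. The
circle $|z|=R$ contributes the last term of Eq.~(\ref{eq:rate}). By
Eq.~(\ref{eq:stokes}), the two sides of the slit contribute
\begin{equation}
\label{eq:ray}
\frac{\kappa}{2\pi i}\int_{Re^{i\theta_0}}^{\infty e^{i\theta_0}}
G\fin W\,\frac{dz}{z}
\end{equation}
to $1-P_nF$.

The point $z_0$ lies on this ray. Substituting $z=z_0e^v$ gives
$2sz+S_1/z=-\Xi\cosh v$. For $v\ge-\ln4$ we have
\begin{equation}
\ln W=\frac{S_1}{z}+\frac{S_2}{2z^2}+O(n^{-1/2}),
\end{equation}
and the second term equals $sS_2e^{-2v}/S_1$, which is bounded. This part of
the integral in Eq.~(\ref{eq:ray}) is therefore
\begin{equation}
z_0^\mu\int_{-\ln4}^\infty e^{-\Xi\cosh v+\mu v+sS_2e^{-2v}/S_1}
[1+O(n^{-1/2})]\,dv .
\end{equation}
The phase $\arg\Xi=\alpha/2$ is fixed and lies in $(-\pi/2,\pi/2)$. Laplace's
method at $v=0$ then gives
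$z_0^\mu\sqrt{2\pi/\Xi}\,e^{-\Xi+sS_2/S_1}[1+o(1)]$.

It remains to bound the part $v<-\ln4$. The ray lies in $\re z<0$, so by
Eq.~(\ref{eq:modulus}) $|W|$ increases with $|z|$ along it. On this part,
$|W|\le|W(z_0/4)|=O(e^{-2\re\Xi})$. Since $G\fin/z$ is integrable on the ray,
the contribution is negligible. This proves Eq.~(\ref{eq:rate}).

We close with the separate fits of amplitude and phase. Suppose that $F=G\fo$
has no zeros in $\re z\ge c$ for some $c$ with $R\le c<r_a/2$. This holds once
$r_a$ is large enough, because $F\to1$. Then $\ln F(z)$ and
$\overline{\ln F(\bar z)}$ are holomorphic and $O(1/z)$ in that half-plane. The
phase and the logarithm of the amplitude are linear combinations of these two
functions. Lemma~\ref{lem:half}(i) thus applies to the phase and to the
amplitude, and both fits converge.

\section{Nonlinear effects}
\label{sec:nonlinear}

\subsection{Setting}

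We use the Bondi--Sachs metric~\cite{Madler}
\begin{multline}
ds^2=-\frac Vre^{2\beta}du^2-2e^{2\beta}du\,dr\\
+r^2h_{AB}(d\theta^A-U^Adu)(d\theta^B-U^Bdu),
\end{multline}
where $\det h_{AB}$ equals the determinant of the round metric $\gamma_{AB}$.
Consider a formal power series in a parameter $\epsilon$ that reduces to
Schwarzschild, with $M\ge0$, at $\epsilon=0$. Let it solve the vacuum equations
order by order for $0\le u\le u_1$ and $r>R$, where $R>2M$ and $u_1$ is
arbitrary. At each order we assume the following.
\begin{enumerate}
\item The fields $r^2\beta$, $r^2U^A$, $V-r$ and $r(h_{AB}-\gamma_{AB})$ are
smooth up to $x=0$.
\item They contain finitely many spherical harmonics.
\item At $u=0$, $h_{AB}$ extends holomorphically to $|z|>R$, infinity included.
\end{enumerate}
The first two conditions are customary in the multipolar post-Minkowskian
expansion in radiative coordinates~\cite{Blanchet,BCFOS}. The third holds, for
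example, if the exterior is Schwarzschild until $u=0$. Define the rectangle
\begin{equation}
K_u=\{z:\ -R-u\le\re z\le R,\ |\im z|\le R\}.
\end{equation}

\begin{theorem}
\label{th:nonlinear}
Let $F$ be a harmonic component, at any fixed order in $\epsilon$, of the
strain $r(h_{AB}-\gamma_{AB})$ or of $r\Psi_4$ in the Bondi tetrad. At each
$u$, $F$ extends holomorphically to the complement of $K_u$, infinity included.
If $r_a>2R$, then $q_u=\max_{z\in K_u}|z/(z-r_a)|$ is less than one, and
\begin{equation}
F(u,\infty)-P_nF=O(q^n)\quad\text{for every }q>q_u .
\end{equation}
\end{theorem}

The limit $F(u,\infty)$ is the full waveform at that order, with its tails,
memory and mode coupling. For linear waves the $1/r$ series was studied in
Refs.~\cite{Kundt,BardeenPress}; it converges when $r$ is large compared with
the elapsed retarded time. Theorem~\ref{th:nonlinear} imposes no such relation
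between $u$ and the radii.

\subsection{Derivation}

The error estimate follows from the holomorphic extension. We take $\Gamma$ in
Eq.~(\ref{eq:hermite}) to be a rectangle slightly larger than $K_u$, and use
$|z-r_j|\ge|z-r_a|$ on $\Gamma$ together with Eq.~(\ref{eq:jacobi}).

Let $\Omega_u$ be the set of $x$ with $1/x\notin K_u$, including $x=0$. It is
star shaped about $0$. By Eq.~(\ref{eq:complexflow}), wherever $|\zeta|>2M$ the
real part of $\zeta$ grows at a rate between $0$ and $2$, and $|\im\zeta|$ does
not decrease. Hence
\begin{equation}
\label{eq:invariance}
x\in\Omega_u\ \Longrightarrow\ X(\sigma)\in\Omega_{u-2\sigma},
\quad 0\le\sigma\le u/2 .
\end{equation}

Let $\HH$ be the class of functions of $(u,x)$ that extend to functions smooth
in $u$ and holomorphic in $x\in\Omega_u$. A tensor field belongs to $\HH$ if
its harmonic components do. This class is closed under products and
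derivatives. With $E=x\partial_x$, two further properties hold for any
$\varphi$ that is smooth up to $x=0$.

(a) If $x^j\varphi\in\HH$ for some $j$, then $\varphi\in\HH$, since the only
possible pole is at $x=0$ and smoothness excludes it.

(b) If $(E+c)\varphi\in\HH$ for an integer $c$, then $\varphi\in\HH$. To see
this, subtract a Taylor polynomial from $\varphi$ so that it vanishes to order
greater than $-c$, and use
\begin{equation}
\label{eq:euler}
(E+c)^{-1}\psi(x)=\int_0^1t^{c-1}\psi(tx)\,dt .
\end{equation}

We show by induction on the order in $\epsilon$ that all the fields of
condition 1 lie in $\HH$. Suppose this holds below some order, and let $\beta$,
$U_A$, $V$ denote the coefficients at that order. Let $H_{AB}$ be the
trace-free part of the coefficient of $h_{AB}$. The trace is fixed by lower
orders through the determinant condition. Write $\simeq$ for equality up to a
power of $r$ times a member of $\HH$. All nonlinear terms are of this kind.

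The first hypersurface equation~\cite{Madler} reads $\partial_r\beta\simeq0$,
so $r^2\beta\in\HH$ by (a) and (b). Terms containing $\beta$ can now be
dropped. The second hypersurface equation and the evolution equation become
\begin{gather}
\label{eq:U}
\partial_r(r^4\partial_rU_A)+r^2\nabla^B\partial_rH_{AB}\simeq0,\\
\label{eq:H}
r\partial_r(r\partial_uH)-\tfrac12\partial_r[r(r-2M)\partial_rH]
+\partial_r(r^2Z)\simeq0 .
\end{gather}
Here $\nabla$ is the derivative on the unit sphere, $Z_{AB}$ is the trace-free
part of $\nabla_{(A}U_{B)}$, and indices are omitted in Eq.~(\ref{eq:H}).

Fix a harmonic with $\ell\ge2$. For either parity, the trace-free part of
$\nabla_{(A}\nabla^CH_{B)C}$ is $-\lambda H_{AB}/2$, with
$\lambda=(\ell-1)(\ell+2)$. Put $H=xJ$, $Z=x^2Y$ and $p=\partial_xJ$. By (a),
Eqs.~(\ref{eq:U}) and (\ref{eq:H}) give
\begin{gather}
\label{eq:Y}
(E-1)(E+2)Y+\tfrac\lambda2(E+1)J\in\HH,\\
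\label{eq:p}
\partial_up+\tfrac12N\partial_xp+\tfrac12N'p-MxJ+EY\in\HH .
\end{gather}
These statements survive when we subtract from $J$ and $Y$ their Taylor
polynomials of degree one, which lie in $\HH$. We may therefore assume that
$J,Y=O(x^2)$ and $p=O(x)$. Equations~(\ref{eq:euler}) and (\ref{eq:Y}) then
show that
\begin{equation}
EY=-\frac\lambda2\left[J+\frac23\int_0^1(t^{-2}-t)J(u,tx)\,dt\right]
\end{equation}
up to a member of $\HH$ that is $O(x^2)$. Since $J=x\int_0^1p(u,tx)\,dt$,
Eq.~(\ref{eq:p}) closes:
\begin{equation}
\label{eq:closed}
\left(\partial_u+\tfrac12N\partial_x\right)p=\mathcal Bp+Q .
\end{equation}
Here $Q\in\HH$ is $O(x)$. The linear operator $\mathcal B$ acts at fixed $u$
and preserves holomorphy. It is bounded in the norm $\sup|p/x|$ on any bounded
star-shaped set.

Integration along the ingoing rays turns Eq.~(\ref{eq:closed}) into
\begin{multline}
p(u,x)=p(0,X(u/2))\\
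+\int_0^u(\mathcal Bp+Q)\left(u',X\!\left(\tfrac{u-u'}2\right)\right)du' .
\end{multline}
The initial value is holomorphic by condition 3. Replace $R$ by any $R'>R$ and
work on the closures of the corresponding sets $\Omega_u$. These are compact
and star shaped, they satisfy Eq.~(\ref{eq:invariance}), and $X/x$ is bounded
on them. The $j$th Picard correction is thus bounded by a constant times
$(Cu)^j/j!$ in the norm above. The iteration converges to a solution that is
holomorphic in $x$, and Eq.~(\ref{eq:closed}) shows it to be smooth in $u$. The
same estimate on the real interval $0\le x\le1/R'$ gives uniqueness, so this
solution is the given $p$. Letting $R'\to R$, we obtain $J\in\HH$.

Now Eq.~(\ref{eq:U}) and two applications of (b) give $r^2U_A\in\HH$ for every
harmonic, including $\ell=1$. The remaining hypersurface equation reduces to
$\partial_rV\simeq0$, so $V-r\in\HH$. This completes the induction. Finally,
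each order of $r\Psi_4$ is a polynomial in these fields, their derivatives and
$r^{\pm1}$. It is smooth at $x=0$ by peeling, so it lies in $\HH$ by (a).

\section{Discussion}
\label{sec:discussion}

We have bounded the error of polynomial extrapolation for outgoing linear
waves, and shown that the procedure converges at fixed radii even when the
$1/r$ series diverges. For the innermost radius $r_a=75M$ of Ref.~\cite{Chu},
Eqs.~(\ref{eq:cubic}) and (\ref{eq:quartic}) give
\begin{align}
\label{eq:num3}
|a_0-P_3F|&\le3.4\times10^{-8}\,\|a_4\|/M^4,\\
\label{eq:num4}
|a_0-P_4F|&\le4.8\times10^{-10}\,\|a_4\|/M^4
\end{align}
at all times, for any weights and any placement of the other radii. For a wave
of real frequency, Eq.~(\ref{eq:a4}) gives
$|a_4/a_0|=3(4+M^2\omega^2)/(8\omega^4)$. Table~\ref{tab:bounds} lists the
resulting relative errors.

\begin{table}
\begin{tabular}{|l|cc|}
\hline
$M\omega$ & $n=3$ & $n=4$\\
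\hline
0.0375 & $2.6\times10^{-2}$ & $3.6\times10^{-4}$\\
0.1    & $5.2\times10^{-4}$ & $7.1\times10^{-6}$\\
0.2    & $3.3\times10^{-5}$ & $4.5\times10^{-7}$\\
0.5    & $8.7\times10^{-7}$ & $1.3\times10^{-8}$\\
\hline
\end{tabular}
\caption{\label{tab:bounds}
Upper bounds on $|P_nF/a_0-1|$ for an outgoing $\ell=2$ wave of real frequency
on a Schwarzschild background, with all radii at least $75M$. The frequencies
span the signal of Ref.~\cite{Chu}, from the start of the inspiral to the
ringdown. The entries use the worst case $\Pi_n=r_a^{-n-1}$ and scale in
proportion to the actual $\Pi_n$.}
\end{table}

For a chirping signal one needs $\|a_4\|$. As an estimate only, the Newtonian
quadrupole formula at the initial frequency of Ref.~\cite{Chu} gives
$\|a_4\|\approx120M^3$, in the normalization $\Psi_4=\ddot h$.
Equations~(\ref{eq:num3}) and (\ref{eq:num4}) then limit the error near the
peak of the waveform to roughly $10^{-4}$ and $10^{-6}$ of the peak amplitude.
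Truncation of the linear near field can thus account for the errors of a few
parts in $10^3$ that Ref.~\cite{Chu} found in the inspiral. It is far too small
to account for the $0.01$ radians found around merger.

Our results identify three kinds of contamination that spoil convergence. An
incoming wave of any nonzero amplitude makes the interpolations diverge, by
Theorem~\ref{th:kerr}. A Gaussian $e^{-r^2/\sigma^2}$ does the same, by
Lemma~\ref{lem:half}(ii). Logarithms, which occur in harmonic
coordinates~\cite{Blanchet}, make convergence slow. Indeed, by
Eq.~(\ref{eq:residue}) $P_nF$ is the $n$th divided difference of $r^nF$, so for
$F=r^{-1}\ln r$ it lies between $1/(nr_b)$ and $1/(nr_a)$. The gauge driver of
Ref.~\cite{Chu} has a Gaussian profile of width about $35M$ and is switched on
shortly before merger. This makes it a candidate for the observed loss of
convergence, but we have not shown that it is the cause.

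Several limitations remain. The explicit constants apply to linear waves on a
Schwarzschild background. Theorem~\ref{th:nonlinear} holds order by order in
Bondi gauge, and does not assert that the perturbation series converges. All
the theorems assume exact data. Because a fit reproduces Chebyshev
polynomials, its worst-case amplification of noise is at least
$T_n[(r_b+r_a)/(r_b-r_a)]$, where $T_n$ is the Chebyshev polynomial. For the
radii of Ref.~\cite{Chu} this grows by a factor of about $2.7$ per order. The
useful order in a simulation is therefore finite, and Theorem~\ref{th:low}
shows how little truncation error remains at $n=\ell+2$. A complete error bar
for a numerical waveform would also require a bound on the departure of the
simulation coordinates from Bondi gauge, which we have not obtained.

\end{document}
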